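\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathcal B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof for the 1-D Schr\"odinger-Debye system]
{A short proof of local and global well-posedness for the 1-D Schr\"odinger-Debye system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\normalfont\fontsize{8}{10}\selectfont {\bfseries Abstract.}
We give short proofs of the well-posedness theorems of Corcho and Matheus for the one-dimensional Schr\"odinger-Debye system. The bilinear estimates, on the line and on the torus, follow from one application of the Cauchy-Schwarz inequality and a few pointwise bounds. For the global theorem we do not use the I-operator. We rescale so that the potential varies slowly, and we measure the Schr\"odinger component by a fractional power of the Schr\"odinger operator with that potential. This needs no further multilinear estimate, and it extends global well-posedness in $H^s(\R)\times H^s(\R)$ from $-3/14<s<0$ to $-1/4<s<0$.\par}
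\end{quote}

\section{\textbf{Introduction}}

We study the Cauchy problem for the Schr\"odinger-Debye system
\begin{equation}\label{SD}
\begin{cases}
i\p_tu+\tfrac12\p_x^2u=uv,\qquad x\in M,\\
\sigma\p_tv+v=\epsilon|u|^2,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),
\end{cases}
\end{equation}
on $M=\R$ or $M=\T=\R/2\pi\Z$. Here $u$ is complex, $v$ is real, $\sigma>0$ and $\epsilon=\pm1$.

Data in $H^k\times H^s$ with nonnegative indices were treated by Corcho and Linares \cite{CL} on the line and by Arbieto and Matheus \cite{AM} on the torus. Corcho and Matheus \cite{CM} then obtained:
\begin{itemize}
\item local well-posedness on $\R$ in the region \eqref{line} below, which contains negative indices;
\item local well-posedness on $\T$ in the region \eqref{torus} below;
\item global well-posedness on $\R$ for $-3/14<k=s<0$.
\end{itemize}
Their local theorems rest on bilinear estimates, proved by dividing frequency space into many regions and, in several of these, quoting a trilinear estimate from \cite{GTV}. Their global theorem combines the I-method with a refined Strichartz estimate and a dyadic analysis of a commutator. The later account in \cite{CC} lists the same ranges, together with the periodic boundary case $|k-s|=1$, which comes from \cite{ACH}. We know of no later simplification of these proofs, and no improvement of $-3/14$.

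Our aim is to prove all three theorems in a simpler way. We first fix notation. Put $\lan x\ran=(1+x^2)^{1/2}$, $x^\pm=\max\{\pm x,0\}$ and $U(t)=e^{it\p_x^2/2}$. The frequency $\xi$ ranges over $\R$ or $\Z$, and on $\Z$ an integral in $\xi$ means a sum. The Bourgain spaces \cite{B} of the system are $Y^{s,b}=H^b_t(\R,H^s_x)$ and $X^{k,b}$, where
\[
\|u\|_{X^{k,b}}=\|U(-t)u\|_{Y^{k,b}}
=\big\|\lan\xi\ran^k\lan\tau+\tfrac12\xi^2\ran^b\,\widehat u\big\|_{L^2_{\xi,\tau}}.
\]
We write $X^{k,b}_T$ and $Y^{s,b}_T$ for the spaces of restrictions to $[0,T]$, with the quotient norms. We fix $\psi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set $\psi_T(t)=\psi(t/T)$.

\begin{theorem}\label{T1}
Let $M=\R$ and suppose that
\begin{equation}\label{line}
|k|-\tfrac12\le s<\min\{k+\tfrac12,\,2k+\tfrac12\},\qquad k>-\tfrac14 .
\end{equation}
Let $b>1/2$ be close enough to $1/2$. For each $(u_0,v_0)\in H^k\times H^s$ there are $T=T(\|u_0\|_{H^k},\|v_0\|_{H^s})>0$ and a unique solution of \eqref{SD} on $[0,T]$ such that
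\begin{enumerate}
\item[(i)] $(u,v)\in X^{k,b}_T\times Y^{s,b}_T$;
\item[(ii)] $(u,v)\in C([0,T];H^k\times H^s)$.
\end{enumerate}
The solution, in the norm of {\rm(i)} or {\rm(ii)}, is a locally Lipschitz function of the data.
\end{theorem}

Smooth time cutoffs act boundedly on Bourgain spaces. So (i) is the same as the condition in \cite{CM} that $(\psi_Tu,\psi_Tv)\in X^{k,b}\times Y^{s,b}$ for an extension of $(u,v)$.

\begin{theorem}\label{T2}
The conclusions of Theorem \ref{T1} hold for $M=\T$ if
\begin{equation}\label{torus}
0\le s\le2k,\qquad|k-s|<1 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $M=\R$, and assume \eqref{line} and $k\le1$. Then the solution of Theorem \ref{T1} extends, with properties {\rm(i)} and {\rm(ii)}, to every interval $[0,T]$. In particular, \eqref{SD} is globally well-posed in $H^s(\R)\times H^s(\R)$ for $-1/4<s<0$.
\end{theorem}

For the local theorems we bound the weight in each bilinear estimate pointwise by a sum of model weights, each containing only two modulations. For the global theorem we use a dilation which makes the data small and $\sigma$ large. The potential $v$ then changes by $O(1/\sigma)$ in unit time. If it were a fixed function $q$, the norm $\|(1-\p_x^2+2q)^{k/2}u\|_{L^2}$ would be exactly conserved. The local theory alone shows that, with $q=v(t)$, this norm changes by $O(1/\sigma)$, and that is enough.

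Several ingredients are borrowed. The Cauchy-Schwarz reduction and the calculus inequalities of Section \ref{S2} are of the kind used in \cite{KPV,BOP,GTV}, and comparing weights pointwise follows \cite{Tao}. Controlling a non-autonomous equation by equivalent norms adapted to the frozen generators is Kato's method \cite{K70}. The scheme of rescaling and iterating an almost conserved quantity comes from \cite{CKSTT}, and Hong \cite{Hong} ran it with functions of a time-independent Schr\"odinger operator. Colliander, Holmer and Tzirakis \cite{CHT} globalized $L^2$ solutions of related systems by summing the increments of the potential given by the local theory. Beyond textbook facts, the only result we use without proof is the Heinz inequality, stated in Section \ref{S6}.

Section \ref{S2} collects the preliminary estimates. The bilinear estimates are proved in Sections \ref{S3} and \ref{S4}, Theorems \ref{T1} and \ref{T2} in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}.

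\section{\textbf{Preliminary Estimates}}\label{S2}

We begin with the standard linear estimate \cite[Lemma 2.1]{GTV}, whose proof we include.

\begin{lemma}\label{linear}
If $0\le a<1/2<b\le1-a$ and $0<T\le1$, then
\[
\Big\|\int_0^tF\,dt'\Big\|_{Y^{s,b}_T}\lesssim T^{1-a-b}\|F\|_{Y^{s,-a}} .
\]
\end{lemma}

\begin{proof}
Write $F=F_1+F_2$, where $F_1$ carries the time frequencies $|\tau|\le1/T$. The function $g=\psi_T\int_0^tF_1$ satisfies
\[
T^{-1}\|g\|_{Y^{s,0}}+\|g\|_{Y^{s,1}}\lesssim\|F_1\|_{Y^{s,0}}\lesssim T^{-a}\|F\|_{Y^{s,-a}},
\]
and interpolation gives the required bound in $Y^{s,b}$. Next let $\widehat G=\widehat{F_2}/(i\tau)$. Then $\|G(0)\|_{H^s}\lesssim\|G\|_{Y^{s,b}}\lesssim T^{1-a-b}\|F\|_{Y^{s,-a}}$, and $\int_0^tF_2=G-\psi G(0)$ on $[0,T]$.
\end{proof}

\begin{lemma}\label{calculus}
The following bounds are uniform in $c\in\R$. If $0\le\alpha\le\beta$ and $\beta>1$, then
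\begin{equation}\label{c1}
\int_\R\lan y\ran^{-\alpha}\lan y+c\ran^{-\beta}\,dy\lesssim\lan c\ran^{-\alpha}.
\end{equation}
If $0\le\theta\le1/2$ and $\theta<2\mu-1/2$, with $\theta=0$ when $M=\T$, then
\begin{equation}\label{c2}
\int\lan\xi\ran^{2\theta}\lan c+\tfrac12\xi^2\ran^{-2\mu}\,d\xi\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $m(y)=\min\{\lan y\ran,\lan y+c\ran\}$, so that $\int m^{-r}dy\lesssim1$ for $r>1$. The larger of the two brackets is $\gtrsim\lan c\ran$. Hence the integrand in \eqref{c1} is $\lesssim\lan c\ran^{-\alpha}m^{-\beta}$.

In \eqref{c2} on $\R$ we may assume $|\xi|\ge1$. The substitution $y=\xi^2/2$ then gives an integrand $\lesssim\lan y\ran^{\theta-1/2}\lan y+c\ran^{-2\mu}\le m^{-(1/2-\theta+2\mu)}$, and $1/2-\theta+2\mu>1$. On $\Z$, use $|2c+\xi^2|\ge(|\xi|-\sqrt{2c^-})^2$ and $4\mu>1$.
\end{proof}

We now consider three points $(\xi_j,\tau_j)$, $j=0,1,2$, related by
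\[
\xi_0=\xi_2-\xi_1,\qquad\tau_0=\tau_2-\tau_1 .
\]
Their modulations are $L_0=\lan\tau_0\ran$ and $L_j=\lan\tau_j+\frac12\xi_j^2\ran$ for $j=1,2$. They obey the dispersive relation
\begin{equation}\label{res}
|\xi_2^2-\xi_1^2|\le2(L_0+L_1+L_2).
\end{equation}
We call a weight $K\ge0$ \emph{admissible} if, for all $f_j\ge0$,
\[
\int K\prod_{j=0}^2f_j(\xi_j,\tau_j)\,d\xi_1d\tau_1d\xi_2d\tau_2\lesssim\prod_{j=0}^2\|f_j\|_{L^2}.
\]
A weight bounded by a finite sum of admissible weights is admissible.

\begin{lemma}\label{key}
Let $\theta,\mu$ be as in \eqref{c2}, and let $b>1/2$, $b\ge\mu$. For $j=1,2$ the weights
\[
\lan\xi_j\ran^\theta L_0^{-\mu}L_j^{-b}\qquad\text{and}\qquad\lan\xi_j\ran^\theta L_0^{-b}L_j^{-\mu}
\]
are admissible. If $M=\T$, so is $\chi_{\{\xi_0\ne0\}}(L_1L_2)^{-b}$.
\end{lemma}

\begin{proof}
By Cauchy-Schwarz, $K$ is admissible if the integral of $K^2$, with one of the three points held fixed, is uniformly bounded. By symmetry take $j=1$, and fix $(\xi_2,\tau_2)$. For either of the first two weights, \eqref{c1} and \eqref{c2} give
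\[
\iint K^2\,d\tau_1d\xi_1\lesssim\int\lan\xi_1\ran^{2\theta}\lan\tau_2+\tfrac12\xi_1^2\ran^{-2\mu}\,d\xi_1\lesssim1 .
\]
For the last weight fix $(\xi_0,\tau_0)$ with $\xi_0\in\Z\setminus\{0\}$. By \eqref{c1}, the integral is
$\lesssim\sum_{\xi_1\in\Z}\lan\tau_0+\frac12\xi_0^2+\xi_0\xi_1\ran^{-2b}\lesssim1$.
\end{proof}

The two bilinear estimates we need are
\begin{align}
\|uv\|_{X^{k,-a}}&\lesssim\|u\|_{X^{k,b}}\|v\|_{Y^{s,b}},\label{B1}\\
\|u\bar w\|_{Y^{s,-a}}&\lesssim\|u\|_{X^{k,b}}\|w\|_{X^{k,b}}.\label{B2}
\end{align}
By duality each is a bound for $\iint uv\bar w\,dxdt$. Assign the indices $0,1,2$ to $v,u,w$. Plancherel's theorem shows that \eqref{B1} and \eqref{B2} follow from the admissibility of, respectively,
\[
K_1=\frac{m_1}{L_0^bL_1^bL_2^a},\qquad K_2=\frac{m_2}{L_0^aL_1^bL_2^b},
\]
where
\[
m_1=\frac{\lan\xi_2\ran^k}{\lan\xi_1\ran^k\lan\xi_0\ran^s},\qquad
m_2=\frac{\lan\xi_0\ran^s}{\lan\xi_1\ran^k\lan\xi_2\ran^k}.
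\]

\section{\textbf{The Coupling Terms in the Continuous Case}}\label{S3}

In this section $M=\R$.

\begin{proposition}\label{P1}
The estimate \eqref{B1} holds if $|k|-s\le1/2$, $a\ge1/4$ and $b>1/2$.
\end{proposition}

\begin{proof}
By Peetre's inequality and \eqref{res},
\[
m_1\lesssim\lan\xi_0\ran^{|k|-s}\le\lan\xi_0\ran^{1/2}
\lesssim\lan\xi_1\ran^{1/2}+L_0^{1/4}+L_1^{1/4}+L_2^{1/4}.
\]
Since $a\ge1/4$, it follows that
\[
K_1\lesssim\lan\xi_1\ran^{1/2}L_0^{-b}L_1^{-b}+L_0^{-(b-1/4)}L_1^{-b}+L_0^{-b}L_1^{-(b-1/4)}.
\]
Apply Lemma \ref{key} with $(\theta,\mu)=(1/2,b)$ and $(\theta,\mu)=(0,b-1/4)$.
\end{proof}

\begin{proposition}\label{P2}
Assume \eqref{line} and put $\theta=(s^+-k+k^-)^+$. Then $\theta<1/2$, and \eqref{B2} holds if $1/4+\theta/2<a<1/2<b$.
\end{proposition}

\begin{proof}
The number $s^+-k+k^-$ equals $s^+-k$ if $k\ge0$ and $s^+-2k$ if $k<0$. In both cases it is less than $1/2$ by \eqref{line}. Choose $j\in\{1,2\}$ with $|\xi_j|=\max\{|\xi_1|,|\xi_2|\}$. Then $m_2\lesssim\lan\xi_j\ran^{s^+-k+k^-}$, so
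\[
K_2\lesssim\sum_{j=1,2}\lan\xi_j\ran^\theta L_0^{-a}L_j^{-b}.
\]
Apply Lemma \ref{key} with $\mu=a$.
\end{proof}

\section{\textbf{The Coupling Terms in the Periodic Case}}\label{S4}

\begin{proposition}\label{P3}
Let $M=\T$ and assume \eqref{torus}. Then \eqref{B1} and \eqref{B2} hold if $\max\{1/4,|k-s|/2\}<a<1/2<b$.
\end{proposition}

\begin{proof}
Let $N=\max\{|\xi_1|,|\xi_2|\}$. If $\min\{|\xi_1|,|\xi_2|\}\ge N/2$, then $m_1,m_2\lesssim1$ because $0\le s\le2k$. There $K_1,K_2\lesssim L_0^{-a}L_1^{-b}$, which is admissible by Lemma \ref{key}.

Otherwise $|\xi_0|\sim N\ge1$, and \eqref{res} gives $N^2\lesssim L:=\max\{L_0,L_1,L_2\}$. Since $k\ge0$, we have $m_1,m_2\lesssim N^{|k-s|}\lesssim L^a$. Hence
\[
K_1,K_2\lesssim\frac{L^aL^{b-a}}{(L_0L_1L_2)^b}\le(L_0L_1)^{-b}+(L_0L_2)^{-b}+(L_1L_2)^{-b}.
\]
As $\xi_0\ne0$, Lemma \ref{key} applies to all three terms.
\end{proof}

\section{\textbf{Local well-posedness}}\label{S5}

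We prove Theorems \ref{T1} and \ref{T2} together. By the last two sections, there is $a\in(1/4,1/2)$ such that \eqref{B1} and \eqref{B2} hold for every $b>1/2$. These estimates define the products by continuity from smooth functions. The products commute with smooth time cutoffs, so they are local in time.

Fix $b\in(1/2,1-a)$, put $\delta=1-a-b$, and abbreviate $X_T=X_T^{k,b}$ and $Y_T=Y_T^{s,b}$. For $T\le1$ we have, uniformly in $T$,
\[
\|U(t)u_0\|_{X_T}\lesssim\|u_0\|_{H^k},\qquad\|v_0\|_{Y_T}\lesssim\|v_0\|_{H^s},
\]
by using $\psi$ to extend. Also $X_T\times Y_T\hookrightarrow C([0,T];H^k\times H^s)$ uniformly, because $b>1/2$. Lemma \ref{linear} and the bilinear estimates give
\begin{gather}
\Big\|\int_0^tU(t-t')(uv)\,dt'\Big\|_{X_T}\lesssim T^\delta\|u\|_{X_T}\|v\|_{Y_T},\label{D1}\\
\Big\|\int_0^tu\bar w\,dt'\Big\|_{Y_T}\lesssim T^\delta\|u\|_{X_T}\|w\|_{X_T},\qquad
\Big\|\int_0^tv\,dt'\Big\|_{Y_T}\lesssim T^\delta\|v\|_{Y_T}.\label{D2}
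\end{gather}

The solutions of \eqref{SD} in $X_T\times Y_T$, with $v$ real, are the fixed points of
\[
\Phi(u,v)=\Big(U(t)u_0-i\int_0^tU(t-t')(uv)\,dt',\ \ v_0+\frac1\sigma\int_0^t(\epsilon|u|^2-v)\,dt'\Big).
\]
Suppose that $\|u_0\|_{H^k}+\|v_0\|_{H^s}\le R$, so that $\|\Phi(0,0)\|\le C_0R$. By \eqref{D1} and \eqref{D2}, the Lipschitz constant of $\Phi$ on the ball of radius $\rho$ is at most
\begin{equation}\label{Lip}
CT^\delta(1+\sigma^{-1})(1+\rho).
\end{equation}
Take $\rho=2C_0R$, and take $T$ so small that \eqref{Lip} is at most $1/2$. Then $\Phi$ is a contraction of this ball. Its fixed point satisfies (i) and (ii), and it is a Lipschitz function of the data of norm at most $R$.

For uniqueness, take two solutions in $X_T\times Y_T$ with the same data, and let $\rho$ bound their norms. By \eqref{Lip} they agree on an initial interval whose length depends only on $\rho$ and $\sigma$. Repeating the argument covers $[0,T]$. \qed

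\section{\textbf{Global well-posedness below $L^2\times L^2$}}\label{S6}

Let $M=\R$, and assume \eqref{line} and $k\le1$. Thus $|k|\le1$ and $s\ge-1/2$. Throughout this section, the constants $C$, $C_1$ and the implicit constants do not depend on $\sigma$.

\subsection{Norms adapted to a potential}

Since $H^1(\R)$ is an algebra,
\begin{equation}\label{form}
\Big|\int q|f|^2dx\Big|\le\|q\|_{H^{-1}}\big\||f|^2\big\|_{H^1}\lesssim\|q\|_{H^s}\|f\|_{H^1}^2 .
\end{equation}
Let $\B$ be the set of real $q$ with $\|q\|_{H^s}\le\eta$, where $\eta>0$ is a small constant. For $q\in\B$, the form
\[
Q_q(f)=\|f\|_{H^1}^2+2\int q|f|^2dx
\]
lies between $\frac12\|f\|_{H^1}^2$ and $2\|f\|_{H^1}^2$. It is therefore closed on $H^1$, and it defines a self-adjoint operator $A_q=1-\p_x^2+2q\ge1/2$ on $L^2$ with $D(A_q^{1/2})=H^1$ and $\|A_q^{1/2}f\|_{L^2}^2=Q_q(f)$. For $f\in H^1$ set
\[
\|f\|_q=\|A_q^{k/2}f\|_{L^2}.
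\]

We use the Heinz inequality \cite{Heinz,K52} in the following form. Let $A,A'$ be nonnegative self-adjoint operators with $D(A^{1/2})=D(A'^{1/2})=:D$, and suppose that $\|A^{1/2}f\|\le\kappa\|A'^{1/2}f\|$ on $D$. Then $\|A^{r/2}f\|\le\kappa^r\|A'^{r/2}f\|$ on $D$ for $0\le r\le1$.

\begin{lemma}\label{norms}
{\rm(a)} For $p,q\in\B$,
\[
\|f\|_p\le(1+C\|p-q\|_{H^s})\|f\|_q .
\]
In particular, $\|\cdot\|_q$ extends to a norm on $H^k$ which is equivalent to $\|\cdot\|_0=\|\cdot\|_{H^k}$, uniformly in $q\in\B$.

{\rm(b)} Let $q\in\B$ be a Schwartz function, and let $z\in C([0,T];H^k)$ solve $i\p_tz+\frac12\p_x^2z=qz$. Then $\|z(t)\|_q$ is constant.
\end{lemma}

\begin{proof}
(a) By \eqref{form}, $Q_p\le(1+C\|p-q\|_{H^s})Q_q$. The Heinz inequality gives the claim for $0\le k\le1$. For $k<0$, exchange $p$ and $q$, and use the duality formula
\[
\|A_p^{k/2}f\|_{L^2}=\sup\big\{|(f,g)_{L^2}|:\ g\in H^1,\ \|A_p^{|k|/2}g\|_{L^2}\le1\big\}.
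\]

(b) Multiplication by $q$ is bounded on $H^k$. By Gronwall's inequality, $z$ is determined by $z(0)$ and depends continuously on it. So we may assume $z(0)\in H^2$. Then $z(t)=e^{-it(A_q-1)/2}z(0)$, and this unitary group commutes with $A_q^{k/2}$.
\end{proof}

\subsection{The local theory for large $\sigma$}

By \eqref{Lip}, there is a time $T_0\in(0,1]$ such that the solution exists on $[0,T_0]$ whenever
\[
\sigma\ge1\qquad\text{and}\qquad R:=\|u_0\|_{H^k}+\|v_0\|_{H^s}\le1 .
\]
Write $X=X_{T_0}$ and $Y=Y_{T_0}$. Section \ref{S5} gives the first of the bounds
\begin{equation}\label{slow}
\|u\|_X+\|v\|_Y\lesssim R,\qquad\|v-v_0\|_Y\lesssim R/\sigma .
\end{equation}
The second follows from the first, \eqref{D2} and the integral equation for $v$. By \eqref{D1}, we may also choose $T_0$ so small that the operator
\[
\mathcal K_qz=-i\int_0^tU(t-t')(qz)\,dt'
\]
has norm at most $1/2$ on $X$ for every $q\in\B$.

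\subsection{Almost conservation of a modified energy}

When $v(t)\in\B$, define
\[
E(t)=\|u(t)\|_{v(t)}+\|v(t)\|_{H^s}.
\]
By Lemma \ref{norms}(a), $E(t)\sim\|u(t)\|_{H^k}+\|v(t)\|_{H^s}$.

\begin{lemma}\label{almost}
There are $\eta_0,C_1>0$ with the following property. If $\sigma\ge1$, $v_0\in\B$ and $E(0)\le\eta_0$, then the solution exists on $[0,T_0]$, $v(t)$ stays in $\B$, and
\[
E(t)\le(1+C_1/\sigma)E(0),\qquad0\le t\le T_0 .
\]
\end{lemma}

\begin{proof}
We have $R\sim E(0)$. If $\eta_0$ is small, then $R\le1$, and $v(t)\in\B$ by \eqref{slow}.

Let $q\in\B$ be a Schwartz function. The solution of the linear equation with potential $q$ and data $u_0$ is $z=(1-\mathcal K_q)^{-1}U(t)u_0\in X$. Subtracting the integral equations for $u$ and $z$, we get
\[
(1-\mathcal K_q)(u-z)=-i\int_0^tU(t-t')\big((v-q)u\big)\,dt'.
\]
So $\|u-z\|_X\lesssim\|v-q\|_Y$, by \eqref{D1} and $\|u\|_X\lesssim1$. Lemma \ref{norms} now gives
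\[
\|u(t)\|_q\le\|z(t)\|_q+C\|u-z\|_X\le\|u_0\|_q+C\|v-q\|_Y .
\]
Let $q\to v_0$ in $H^s$. By Lemma \ref{norms}(a) and \eqref{slow},
\[
\|u(t)\|_{v_0}\le\|u_0\|_{v_0}+CR/\sigma .
\]
Finally, $\|v(t)-v_0\|_{H^s}\lesssim R/\sigma$ by \eqref{slow}. Hence $\|v(t)\|_{H^s}\le\|v_0\|_{H^s}+CR/\sigma$, and Lemma \ref{norms}(a) gives $\|u(t)\|_{v(t)}\le\|u(t)\|_{v_0}+CR/\sigma$. Altogether $E(t)\le E(0)+CR/\sigma$.
\end{proof}

\subsection{Global existence}

Let $\sigma>0$, $T>0$ and $(u_0,v_0)\in H^k\times H^s$ be arbitrary. For $\lambda\ge1$ put
\[
u_\lambda(x,t)=\lambda^{-1}u(x/\lambda,t/\lambda^2),\qquad v_\lambda(x,t)=\lambda^{-2}v(x/\lambda,t/\lambda^2).
\]
This change of variables preserves the Bourgain spaces. It turns \eqref{SD} on $[0,T]$ into the same system on $[0,\lambda^2T]$, with $\sigma$ replaced by $\lambda^2\sigma$. We have $\|f(\cdot/\lambda)\|_{H^r}\le\lambda^{1/2+r^-}\|f\|_{H^r}$, while $k^-<1/4$ and $s^-\le1/2$. Therefore
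\[
\|u_\lambda(0)\|_{H^k}\le\lambda^{-1/4}\|u_0\|_{H^k},\qquad
\|v_\lambda(0)\|_{H^s}\le\lambda^{-1}\|v_0\|_{H^s}.
\]
For large $\lambda$, then, $v_\lambda(0)\in\B$, and the modified energy $E_\lambda(0)$ of the rescaled data tends to $0$ as $\lambda\to\infty$.

We apply Lemma \ref{almost} to the rescaled system at the times $jT_0/2$, $j=0,1,\dots$. Reaching time $\lambda^2T$ takes $n\le\lambda^2(1+2T/T_0)$ steps, and
\[
\Big(1+\frac{C_1}{\lambda^2\sigma}\Big)^n\le\Lambda:=\exp\Big(\frac{C_1}{\sigma}\Big(1+\frac{2T}{T_0}\Big)\Big).
\]
The bound $\Lambda$ does not depend on $\lambda$. Choose $\lambda$ so large that $\lambda^2\sigma\ge1$ and $\Lambda E_\lambda(0)\le\eta_0$. By induction, the hypotheses of Lemma \ref{almost} hold at each of the $n$ steps.

Consecutive local solutions agree on their common interval by uniqueness. A smooth partition of unity in time shows that the resulting solution belongs to $X_{\lambda^2T}\times Y_{\lambda^2T}$. Undoing the dilation gives a solution on $[0,T]$ satisfying (i) and (ii). One value of $\lambda$ serves for all data in a bounded set, so the Lipschitz dependence also extends to $[0,T]$. This proves Theorem \ref{T3}. \qed

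\begin{remark}
The global argument in \cite[Section 5.5]{CM} (arXiv version) bounds $\|Iv\|_{L^2}$ by a computation in which the $H_t^{1/2-}$ norm of an exponential on a short interval is replaced by its $L^2_t$ norm. We have not been able to justify that step. The proof above does not depend on it.
\end{remark}

\end{document}
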